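# The complexity of directed feedback sets beyond planarity

Claude

*Autonomous unpublished manuscript*

## Abstract

On planar digraphs, Directed Feedback Vertex Set (DFVS) has a 2.4-approximation and Feedback Arc Set (FAS) is solvable in polynomial time. On a surface of genus $g$, the best known ratio for either problem is $O(g)$. We show that the ratio need not depend on the surface. On every fixed orientable surface, DFVS has a polynomial time 3.4-approximation and FAS has a polynomial time 2-approximation. On non-orientable surfaces the ratios are 6.8 and 4.

These bounds follow from an exact algorithm for a topological hitting set problem, which we call Strong Planarization: delete a set of vertices of minimum weight so that every remaining strong component has a planar neighborhood in the surface. We solve this problem in $n^{O(g^4)}$ time by describing its solutions through circulations with prescribed homology classes.

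We also show that FAS is NP-hard on unweighted digraphs with no $K_5$ minor, although it is known to be polynomial on digraphs with no $K_{3,3}$ minor.

## 1 Introduction

A *feedback set* of a digraph is a set of vertices, or of arcs, that meets every directed cycle. Finding a lightest feedback set is a basic hitting set problem, and planarity makes it much easier. The arc version becomes polynomial by the theory of Lucchesi and Younger [14, 12]. The vertex version admits a constant-factor approximation [13, 4].

There are two standard ways to relax planarity: pass to another surface, or exclude only one of the two Kuratowski minors. Each leads to a question that, to our knowledge, has been open.

1. Is there one constant $\alpha$ such that feedback sets can be approximated within $\alpha$ in polynomial time on every fixed surface?
2. Is FAS polynomial on digraphs with no $K_5$ minor?

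We answer the first question positively, and the second negatively unless P = NP.

To see the difficulty in the first question, consider the $k\times k$ grid on the torus, with rows directed to the right and columns directed upwards. Each row crosses each column exactly once. Planar methods rely on uncrossing cycles, and these cycles cannot be uncrossed. Deleting one row removes the obstruction, since the remaining strong components are cycles. On a surface of genus $g$ one can repeat such a step for each handle, but every step may cost as much as the optimum. We remove all the handles in a single optimization.

Our starting point is the treatment of Topological Hitting Set on surfaces by Bauer, Rathod and Zehavi [3]. They replace a hitting set by a cocycle, that is, by a closed curve in the dual graph. Whether the cocycle is feasible depends only on its class and is decided by an intersection pairing. They also show that minimal solutions lie in small balls.

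We use directed versions of both ideas. The cocycle becomes a tuple of integer circulations that cross arcs in one direction only. Parity becomes a signed intersection number. The small balls appear in a graph of regions determined by the solution, where they yield a bound on treewidth.

### 1.1 Related work

For general digraphs, the classical guarantee is $O(\log n\log\log n)$, due to Seymour [20] and Even et al. [10]. A recent preprint shows that every constant factor is NP-hard for DFVS [17]. Hence the running time of an algorithm that answers Question 1 must depend on the surface.

For planar DFVS, Goemans and Williamson [13] gave the first constant ratio, and Berman and Yaroslavtsev [4] obtained 2.4. The closest work to ours is by Sun [21], who gave an $O(g)$-approximation in genus $g$. His guarantee is relative to the linear program with one constraint per directed cycle. That program has unbounded integrality gap [20], and every digraph embeds in some surface. So no ratio independent of $g$ can be proved relative to it.

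Barahona, Fonlupt and Mahjoub [2] extended the Lucchesi–Younger theorem to digraphs with no $K_{3,3}$ minor, and FAS is polynomial on that class. For Max Cut, the planar algorithm extends to graphs with no $K_5$ minor [1].

Several of our tools have earlier sources. Homology was used for surface cuts by Chambers, Erickson and Nayyeri [5]. Colin de Verdière [7] used the small treewidth of dual solutions for undirected multicuts. Our dynamic program follows the pattern of Dreyfus and Wagner [8] and Feldman and Ruhl [11]. Our labeling is a discrete form of the Morse-theoretic sweep of a surface; see, for example, [6].

## 2 Summary of results

**Surfaces.** In Section 5, we solve Strong Planarization exactly in $n^{O(g^4)}$ time on the orientable surface of genus $g$ (Theorem 11). We sweep a solution in topological order and record the at most $2g$ moments at which new homology appears. This produces a certificate of treewidth $O(g^3)$, and dynamic programming finds an equally good one.

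**NP-hardness.** In Section 6, we prove that FAS is NP-hard on unweighted digraphs with no $K_5$ minor (Theorem 15). For a 4-connected graph $H$, it follows that FAS is polynomial on $H$-minor-free digraphs exactly when $H$ is planar, assuming P ≠ NP.

**Approximation.** In Section 7, we show that an $\alpha$-approximation on planar digraphs gives an $(\alpha+1)$-approximation on every fixed orientable surface. This yields the ratios 3.4 and 2 (Theorem 17). We do not determine whether FAS is *exactly* solvable in polynomial time on any surface other than the sphere.

## 3 Preliminaries

### 3.1 Digraphs and surfaces

Weights are nonnegative integers written in binary. Running times omit a factor polynomial in their length. We write $n$ for the number of vertices plus arcs. Minors, connected components and embeddings refer to the underlying undirected graph.

Until Section 7, $\Sigma$ is a closed connected orientable surface of genus $g\ge1$. Input digraphs are connected and come with a cellular embedding. For a fixed surface, embeddings can be computed in linear time [15], and the components of a feedback set instance can be treated separately.

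### 3.2 Homology and intersection numbers

The space $\mathsf H=\mathsf H_1(\Sigma;\mathbb Q)$ has dimension $2g$. Algebraic intersection of closed curves defines a nondegenerate skew-symmetric form $\langle\cdot,\cdot\rangle$ on $\mathsf H$. A subspace is *isotropic* if the form vanishes on it. We write $L^\perp$ for the orthogonal complement of a subspace $L$.

For a graph $G$ embedded in $\Sigma$, let $[G]\subseteq\mathsf H$ be the span of the classes of its cycles, with arc directions ignored. We call $G$ *isotropic* if $[G]$ is. We use two standard facts.

- If $G$ and $G'$ are vertex-disjoint subgraphs of an embedded graph, then $[G]$ and $[G']$ are orthogonal.
- The cycle space of a strongly connected digraph is spanned by its directed cycles.

### 3.3 Treewidth

**Theorem 1** (Eppstein [9]). *A connected graph of diameter $\Delta$ that embeds in $\Sigma$ has treewidth $O(g\Delta)$.*

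We use treewidth through branch decompositions [19]. Let $H$ have treewidth less than $b$, where $b\ge2$. Then there is a rooted binary tree whose leaves are the edges of $H$, with the following property. If $E_t$ is the set of edges below a tree node $t$, then at most $b$ vertices of $H$ meet both $E_t$ and $E(H)\setminus E_t$.

## 4 Problem definitions

### 4.1 Feedback sets

**Problem 1** (DFVS and FAS).
*Instance:* A digraph $D$ with weights $w$ on its vertices (DFVS) or on its arcs (FAS).
*Task:* Find a set of vertices, respectively arcs, of minimum weight that meets every directed cycle.

**Theorem 2.** *On planar digraphs, FAS is solvable in polynomial time [14, 12], and DFVS has a polynomial time 2.4-approximation [4].*

### 4.2 Strong Planarization

**Problem 2** (Strong Planarization).
*Instance:* A digraph $D=(V,A)$ embedded in $\Sigma$, with vertex weights $w$.
*Parameter:* $g$.
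*Task:* Find $Y\subseteq V$ of minimum weight such that every strong component of $D-Y$ is isotropic.

Every directed feedback vertex set is a solution. The next lemma explains the name of the problem.

**Lemma 3.** *A connected graph $G$ embedded in $\Sigma$ is isotropic if and only if its regular neighborhood has genus zero. In particular, such a graph is planar, and feasibility for Problem 2 can be checked in polynomial time.*

*Proof.* The neighborhood is an orientable surface with boundary that deformation retracts onto $G$. If its genus is positive, it contains two closed curves that cross exactly once, so $G$ is not isotropic. If its genus is zero, it embeds in the sphere, where all intersection numbers vanish. The genus is computed from the rotation system by Euler's formula. ∎

## 5 Strong Planarization on surfaces

The algorithm has the following high-level form.

**Algorithm 1.**

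1. Refine $D$ to a triangulation and build its crossing network.
2. Use Algorithm 2 to compute a list of tuples of circulations in this network.
3. Among the vertex sets used by these tuples, return a lightest one that is a solution.

We first describe the network and the tuples that certify feasibility. We then show that an optimal solution has a certificate of small treewidth, and finally explain how to search for one.

### 5.1 Circulations as certificates

Take the second barycentric subdivision of the embedding. This is a simplicial triangulation of $\Sigma$ of size $O(n)$. A new vertex inside an original arc receives weight $w(V)+1$, and every other new vertex receives weight zero. Edges along an original arc inherit its direction. Every remaining edge has a new endpoint of weight zero, and we direct it arbitrarily.

This preserves the optimum. A solution of the original instance extends to the new one by adding all new vertices of weight zero. Conversely, an optimal solution of the new instance contains no vertex of weight $w(V)+1$, so it restricts to a solution of the original instance. From now on, $D$ is a triangulation with directed edges.

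**Definition 4** (Crossing network). The nodes of $N$ are the triangles and the vertices of $D$. It has two kinds of edges.

- For each arc $e$ of $D$, a *crossing arc* $e^*$ joins the two triangles containing $e$. It is directed so that it crosses $e$ with intersection sign $+1$.
- For each triangle $\tau$ and each vertex $v$ of $\tau$, a *spoke* joins $\tau$ to $v$. Each spoke has an arbitrary reference orientation.

The network $N$ is cellularly embedded in $\Sigma$, and each of its faces is bounded by one crossing arc and two spokes.

A *flow* is an integer 1-chain of $N$ that is nonnegative on all crossing arcs. Its values on spokes may have either sign. A *circulation* is a flow with zero boundary. A flow *uses* a vertex $v$ of $D$ if it is nonzero on some spoke at $v$. For a tuple $\Phi$ of flows, let $\operatorname{use}(\Phi)$ be the set of vertices used by at least one member.

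**Definition 5** (Certificate). A *certificate* is a tuple
$$\Phi=(\varphi_1^+,\varphi_1^-,\dots,\varphi_{2g}^+,\varphi_{2g}^-)$$
of circulations such that

1. $[\varphi_i^-]=-[\varphi_i^+]$ for every $i$, and
2. $L^\perp$ is isotropic, where $L=\operatorname{span}\{[\varphi_1^+],\dots,[\varphi_{2g}^+]\}$.

Whether a tuple of circulations is a certificate depends only on its homology classes.

**Lemma 6.** *If $\Phi$ is a certificate, then $\operatorname{use}(\Phi)$ is a solution.*

*Proof.* Let $C$ be a directed cycle that avoids $\operatorname{use}(\Phi)$. It meets the support of a member $\varphi$ of $\Phi$ only at crossing arcs. Hence
$$\langle[\varphi],[C]\rangle=\sum_{e\in C}\varphi(e^*)\ge0 .$$
Applying this to both $\varphi_i^+$ and $\varphi_i^-$ gives $\langle[\varphi_i^+],[C]\rangle=0$. Thus $[C]\in L^\perp$. For a strong component $Q$ of $D-\operatorname{use}(\Phi)$, the space $[Q]$ is spanned by such classes. It therefore lies in the isotropic space $L^\perp$. ∎

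### 5.2 Labeling a solution

Fix a solution $Y$. List the strong components of $D-Y$ as $Q_1,\dots,Q_s$, so that arcs between different components go from smaller to larger index. Let $P_i$ be the subgraph induced by $Q_1\cup\dots\cup Q_i$, with $P_0$ empty.

The spaces $[P_i]$ form an increasing chain. Let $i_1<\dots<i_m$ be the indices with $[P_i]\ne[P_{i-1}]$, so that $m\le2g$. Put $Z_j=Q_{i_j}$, and define the following vertex sets.

- $T_0=\emptyset$.
- For $1\le j\le m$, the set $T_j$ is the union of the connected components of $P_{i_j}$ that meet $Z_1\cup\dots\cup Z_j$.
- $T=T_{m+1}$ is the union of the connected components of $D-Y$ that meet $Z_1\cup\dots\cup Z_m$.

With $Z_{m+1}=\emptyset$, we have $T_{j-1}\subseteq T_j\setminus Z_j$ and $Z_j\subseteq T_j$ for $1\le j\le m+1$. Define a label on every vertex of $D$ by
$$
\ell(v)=\begin{cases}
2j-1 & \text{if } v\in T_j\setminus(T_{j-1}\cup Z_j),\quad 1\le j\le m+1,\\
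2j & \text{if } v\in Z_j,\quad 1\le j\le m,\\
2m+2 & \text{if } v\notin T.
\end{cases}
$$
Let $D_0$ be the subgraph of $D-Y$ formed by all its vertices and by those arcs whose endpoints have equal labels.

**Lemma 7.** *The labeling has the following properties.*

*(a) If $(u,v)$ is an arc of $D-Y$, then $\ell(u)\le\ell(v)$.*

*(b) The graph $D_0$ is isotropic.*

*(c) Every vertex of $T$ is joined to some $Z_j$ by an undirected path inside $T$ along which the label changes at most $m+1$ times.*

*Proof.* (a) The proper sublevel sets of $\ell$ are the sets $T_j$ and $T_j\setminus Z_j$. Let $(u,v)$ be an arc of $D-Y$ with $v\in T_j$.

If $j=m+1$, then $u\in T$ because $T$ is a union of connected components of $D-Y$. If $j\le m$, the topological order gives $u\in P_{i_j}$, and hence $u\in T_j$. If moreover $v\notin Z_j$, then $u\notin Z_j$, since $Z_j$ is the last strong component of $P_{i_j}$. So no arc of $D-Y$ enters a sublevel set from outside.

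(b) Put $A_0=0$ and $A_j=[P_{i_j}]$. By the choice of the indices, $[P_{i_j-1}]=A_{j-1}$ and $[D-Y]=A_m$.

We claim that the subgraph induced by $T_j$ spans $A_j$ for $0\le j\le m$. This holds for $j=0$. For $j\ge1$, the connected component of $P_{i_j}$ containing $Z_j$ lies in $T_j$. Every other component lies in $P_{i_j-1}$, so it contributes only classes in $A_{j-1}$. By induction, these classes are already spanned inside $T_{j-1}\subseteq T_j$. This proves the claim.

Let $G$ be the subgraph induced by the vertices of label $2j-1$. It lies in $P_{i_j-1}$ if $j\le m$, and in $D-Y$ if $j=m+1$. In both cases $[G]\subseteq A_{j-1}$. Since $G$ is disjoint from $T_{j-1}$, the claim shows that $[G]$ is also orthogonal to $A_{j-1}$. Hence $G$ is isotropic.

The same argument, with $A_m$ and $T_m$, applies to the vertices of $D-Y$ of label $2m+2$. Each $Z_j$ is isotropic because $Y$ is a solution. Finally, distinct label classes are vertex-disjoint, so their spaces are mutually orthogonal. Their sum is $[D_0]$.

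(c) We show by induction that $j$ changes suffice for a vertex $v\in T_j$. We may assume that $\ell(v)=2j-1$. There is a path inside $T_j$ from $v$ to $Z_1\cup\dots\cup Z_j$. Its first vertex with a different label lies in $Z_j$ or in $T_{j-1}$. We stop in the first case and apply induction in the second. ∎

### 5.3 A certificate of small treewidth

We now turn the labeling into a certificate. For each arc $e$ of $D$, define a path $\rho(e)$ in $N$ with the same initial and final nodes as $e^*$.

- If $e$ has no endpoint in $Y$, put $\rho(e)=e^*$.
- Otherwise, choose an endpoint $y\in Y$ of $e$, and let $\rho(e)$ consist of the two spokes joining $y$ to the triangles at $e$.

In both cases $\rho(e)$ is homotopic to $e^*$ with endpoints fixed. Let $M$ be the union of the paths $\rho(e)$ over all arcs $e\notin D_0$. Put $L=[M]$ and
$$\varphi_0=\sum_{e=(u,v)}\bigl(\ell(v)-\ell(u)\bigr)\,\rho(e).$$

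Choose a spanning forest of $M$, and choose fundamental cycles whose classes form a basis of $L$. Regard them as chains $\psi_1,\psi_2,\dots$ with values in $\{-1,0,1\}$, and pad the list with zero chains to length $2g$. Define
$$\varphi_i^\pm=\varphi_0\pm\psi_i\qquad(1\le i\le2g).$$

**Lemma 8.** *These chains form a certificate $\Phi$ with $\operatorname{use}(\Phi)\subseteq Y$. All their entries have absolute value at most $8g+3$.*

*Proof.* Replacing each $\rho(e)$ by $e^*$ turns $\varphi_0$ into the boundary, up to a global sign, of the 2-chain that gives the dual cell of $v$ the coefficient $\ell(v)$. Hence $\varphi_0$ has zero boundary and is null-homologous. It follows that $[\varphi_i^\pm]=\pm[\psi_i]$.

All the chains are supported on $M$, and every spoke of $M$ ends in $Y$. A crossing arc $e^*$ of $M$ comes from an arc of $D-Y$ whose endpoints have different labels. Lemma 7(a) gives $\varphi_0(e^*)\ge1$, so $\varphi_i^\pm(e^*)\ge0$. Thus the $\varphi_i^\pm$ are circulations that use only vertices of $Y$.

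Labels differ by at most $4g+1$, and each edge of $N$ lies on at most two paths $\rho(e)$. This gives the bound on the entries.

By Lemma 7(b), it remains to prove that $L^\perp\subseteq[D_0]$. Let $z$ be a rational 1-cycle of $D$ whose class lies in $L^\perp$. Let $G^*$ be the graph on the triangles with edges $e^*$ for $e\notin D_0$.

Every cycle of $G^*$ is homotopic to a closed walk in $M$, so its intersection number with $z$ is zero. In other words, the function $e^*\mapsto z(e)$ has signed sum zero around every cycle of $G^*$. Hence there is a rational function $f$ on the triangles such that
$$z(e)=f(\text{head of }e^*)-f(\text{tail of }e^*)\qquad\text{for all }e\notin D_0 .$$
Orient the triangles coherently. Up to a global sign, the right-hand side is the coefficient of $e$ in the boundary of $\sum_\tau f(\tau)\tau$. So $z$ is homologous to a cycle supported on $D_0$, as required. ∎

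The *support* of $\Phi$ is the subgraph of $N$ formed by the edges on which some member of $\Phi$ is nonzero.

**Lemma 9.** *The support of $\Phi$ has treewidth $O(g^3)$.*

*Proof.* Let $H_0$ be the support of $\varphi_0$, and let $F$ be the union of the cycles $\psi_i$. It suffices to bound the treewidth of $H_0\cup F$.

The graph $F$ has minimum degree at least two, and its cycle space has dimension at most $2g$. Therefore
$$\sum_v(\deg_F v-2)=2\bigl(|E(F)|-|V(F)|\bigr)\le4g ,$$
so at most $4g$ of its nodes have degree at least three.

Call a connected component of $D_0$ inside $T$ a *region*. Each $Z_j$ is a region. Add to $H_0\cup F$ all the regions and all the spokes at vertices of $T$. The result is embedded in $\Sigma$, because no crossing arc of $M$ crosses an arc of $D_0$. Contract each region to one node, and call the resulting graph $B$. It still embeds in $\Sigma$. Since $T\cap Y=\emptyset$, it contains $H_0\cup F$ as a subgraph.

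Let $R$ consist of the region nodes, the triangles with a vertex in $T$, and the nodes of $H_0$. We bound distances in the induced subgraph $B[R]$.

- Two regions joined by an arc of $D$ are adjacent to a common triangle. By Lemma 7(c), every region is therefore within distance $2m+2$ of some $Z_j$.
- A triangle with a vertex in $T$ is adjacent to a region.
- Every edge of $H_0$ lies on a path $\rho(e)$ for an arc $e$ whose endpoints have different labels. Such an arc has an endpoint in $T$. So every node of $H_0$ is a triangle with a vertex in $T$, or is adjacent in $H_0$ to such a triangle.

Thus $B[R]$ is covered by at most $2g$ balls of radius $4g+4$.

A node of $B$ outside $R$ is incident only with edges of $F$. Delete the at most $4g$ such nodes of degree at least three. The other nodes outside $R$ now have degree at most two. Eliminate them one at a time by contracting an incident edge into a neighbor, or by deleting the node if it has no neighbor. We obtain a graph $B'$ on $R$ that embeds in $\Sigma$ and contains $B[R]$. Moreover,
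$$\operatorname{tw}(B)\le\max\{\operatorname{tw}(B'),2\}+4g .$$
Each component of $B'$ is covered by at most $2g$ balls of radius $4g+4$, so its diameter is $O(g^2)$. Theorem 1 now gives $\operatorname{tw}(B')=O(g^3)$. ∎

### 5.4 Finding a certificate

Let $b=O(g^3)$ be an integer, at least two, that exceeds the bound in Lemma 9. Put $c=8g+3$.

Fix $2g$ simple cycles in the dual graph of $N$ whose classes form a basis of $\mathsf H$. The *coordinates* of a flow are its signed crossing numbers with these cycles. They are linear in the flow. Since the intersection form is nondegenerate, they determine the homology class of a circulation.

A *system* is a tuple of $4g$ flows. A *state* is a triple $(U,\beta,\eta)$ consisting of

- a set $U$ of at most $b$ nodes of $N$,
- a tuple $\beta$ of $4g$ integer 0-chains supported on $U$, and
- an integer matrix $\eta$ of size $4g\times2g$.

All entries of $\beta$ and $\eta$ must have absolute value at most $c|E(N)|$. A system $x$ *fits* the state if its boundaries are $\beta$ and its coordinates are $\eta$. Its *cost* for this state is
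$$w_U(x)=w\bigl(\operatorname{use}(x)\setminus U\bigr).$$
The vertices in $U$ will be paid for later. Triangles are given weight zero.

The algorithm keeps at most one system for each state. To *offer* a system $x$ is to store it in every state that it fits and that is currently empty or holds a more expensive system.

**Algorithm 2.**

1. Offer every system that is supported on a single edge and has entries in $[-c,c]$.
2. Repeat $|E(N)|$ times: for every two systems $x_1,x_2$ stored at the start of the round, offer $x_1+x_2$.
3. Return the systems stored in states with $U=\emptyset$.

**Lemma 10.** *For every solution $Y$, Algorithm 2 returns a certificate $x$ with $w(\operatorname{use}(x))\le w(Y)$.*

*Proof.* Let $\Phi$ be the certificate of Lemma 8, and let $H$ be its support. Take a rooted branch decomposition of $H$ as in Section 3.3. For a tree node $t$, let $\Phi_t$ be the restriction of $\Phi$ to $E_t$. Let $U_t$ be the set of nodes meeting both $E_t$ and $E(H)\setminus E_t$.

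The members of $\Phi$ have zero boundary, so the boundaries of $\Phi_t$ are supported on $U_t$. Their entries and the coordinates of $\Phi_t$ are bounded by $c|E(N)|$. Hence $\Phi_t$ fits a state $s_t$ with node set $U_t$.

We claim that if $t$ has height at most $h$, then after $h$ rounds the state $s_t$ holds a system of cost at most $w_{U_t}(\Phi_t)$. Step 1 ensures this for leaves.

Let $t$ have children $1$ and $2$, and let $x_1,x_2$ be the systems supplied by induction. By linearity, $x_1+x_2$ fits $s_t$. Every vertex used by $x_1+x_2$ is used by $x_1$ or by $x_2$. Therefore
$$
\begin{aligned}
w_{U_t}(x_1+x_2)
&\le w_{U_1}(x_1)+w_{U_2}(x_2)+w\bigl((U_1\cup U_2)\setminus U_t\bigr)\\
&\le w_{U_1}(\Phi_1)+w_{U_2}(\Phi_2)+w\bigl((U_1\cup U_2)\setminus U_t\bigr)\\
&=w_{U_t}(\Phi_t).
\end{aligned}
$$
For the last equality, consider a node that meets $E_t$ and is not in $U_t$. Its edges in $H$ lie entirely in $E_1$, entirely in $E_2$, or in both sets. These three cases give the three summands. The claim follows.

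At the root, $U_t=\emptyset$. The stored system $x$ consists of circulations with the same homology classes as those of $\Phi$, so it is a certificate. Its cost is at most $w(\operatorname{use}(\Phi))\le w(Y)$. ∎

**Theorem 11.** *Algorithm 1 solves Strong Planarization in $n^{O(g^4)}$ time.*

*Proof.* Apply Lemma 10 to an optimal solution. By Lemma 6, the list returned by Algorithm 2 contains a system whose used set is an optimal solution. Lemma 3 lets us discard the infeasible candidates.

Since $g=O(n)$, the number of states is at most
$$(|V(N)|+1)^{b}\,\bigl(2c|E(N)|+1\bigr)^{4gb+8g^2}=n^{O(g^4)} .$$
There are $n^{O(g)}$ initial systems. The largest absolute value of an entry at most doubles in each round, so all stored systems have polynomial bit length. The total time is polynomial in the number of states. ∎

## 6 NP-hardness without a $K_5$ minor

We use the standard fact that the minimum size of a feedback arc set equals the minimum number of backward arcs over all linear orders of the vertices. The reduction is from the following problem.

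**Problem 3** (Cubic Planar Vertex Cover).
*Instance:* A 2-connected cubic plane graph $G$ and an integer $k$.
*Question:* Does $G$ have a vertex cover of size at most $k$?

This problem is NP-complete [16]. By Petersen's theorem [18], $G$ has a perfect matching, and we fix one. Let $G'$ be obtained by subdividing each edge of $G$ twice. Its vertex cover number satisfies the well-known identity
$$\operatorname{vc}(G')=\operatorname{vc}(G)+|E(G)| .$$
Put $h=|V(G')|+1$. We construct an unweighted digraph $D(G)$. As in [3], we make unwanted choices too expensive by attaching many parallel copies of a small gadget.

**Main vertices.** Each incidence between a vertex and an edge of $G'$ receives an ordered pair of main vertices, called a *port*.

- A subdivision vertex $s$ gives two vertices $p_s,q_s$ and a *test arc* $p_s\to q_s$. Both of its ports are $(p_s,q_s)$.
- A vertex $v$ of $G$ gives three vertices $a_v,b_v,c_v$ and a test arc $a_v\to b_v$. Its port towards the matching edge is $(a_v,b_v)$. Its other two ports are $(a_v,c_v)$ and $(c_v,b_v)$, assigned as in the proof of Lemma 12.

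**Heavy arcs.** For an edge of $G'$ with ports $(p,q)$ and $(p',q')$, add heavy arcs $q\to p'$ and $q'\to p$. A heavy arc stands for $h$ directed paths of length two, each with a private middle vertex.

**Hubs.** Let $v\in V(G)$ and $z\in\{a_v,b_v\}$. Add $h$ new vertices, each with an arc to $z$ and with arcs from the other two vertices of $\{a_v,b_v,c_v\}$. Add another $h$ new vertices with all three directions reversed.

**Cost of an order.** Fix an order of the main vertices. The other vertices are pairwise nonadjacent, so each can be placed optimally on its own.

A heavy arc costs zero if it is forward and $h$ otherwise. A hub of the first kind costs zero if $z$ is last among $a_v,b_v,c_v$, and one otherwise. For a hub of the second kind, replace "last" by "first". So the hubs at $v$ cost $2h$ in total if $c_v$ lies between $a_v$ and $b_v$, and $3h$ otherwise.

**Lemma 12.** *The two remaining ports at each vertex of $G$ can be assigned so that $D(G)$ has no $K_5$ minor.*

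*Proof.* Let $G^+$ be the graph on the main vertices with one edge for each port and one for each heavy arc. We draw it in the plane. Each vertex of $G$ becomes a triangle. Each edge of $G$ becomes a strip of three quadrilaterals, each of the form $p,q,p',q'$.

Orient each quadrilateral in this cyclic order. Consecutive quadrilaterals traverse their common port in the same direction. So in a planar strip the first and third quadrilaterals have the same orientation, and we may choose it freely. Choose clockwise for matching edges and counterclockwise for all other edges.

At a vertex $v$, let the side $a_vb_v$ face the matching edge, and name its endpoints so that the adjacent quadrilateral is clockwise. The directed sides $(a_v,c_v)$ and $(c_v,b_v)$ run around the triangle in the sense opposite to $(a_v,b_v)$. Their adjacent quadrilaterals are therefore counterclockwise. Assign these two ports to the edges that they face. All strips now attach without a twist, so $G^+$ is planar.

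The graph $D(G)$ is a subgraph of a graph obtained from $G^+$ by repeatedly adding a vertex whose neighbors form a clique of size at most three. Such an addition cannot create a $K_5$ minor. Indeed, the new vertex cannot be a branch set by itself, and contracting it into a neighbor has the same effect as deleting it. ∎

**Lemma 13.** *Some order of $D(G)$ has at most $2h|V(G)|+\operatorname{vc}(G')$ backward arcs.*

*Proof.* Start with a minimum vertex cover of $G$. For each edge of $G$, choose a covered endpoint and add the subdivision vertex farther from it. This gives a minimum vertex cover $C$ of $G'$ that contains exactly one subdivision vertex from each edge of $G$.

Let $J$ be the digraph on the main vertices consisting of

- all heavy arcs,
- the arc $p_s\to q_s$ for each subdivision vertex $s\notin C$,
- the path $a_v\to c_v\to b_v$ for each $v\in V(G)\setminus C$, and
- the path $b_v\to c_v\to a_v$ for each $v\in V(G)\cap C$.

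We claim that $J$ is acyclic. For $s\in C$, the vertex $p_s$ is a sink of $J$ and $q_s$ is a source. For $v\in V(G)\cap C$, the vertex $a_v$ is a sink and $b_v$ is a source.

A directed cycle must contain a heavy arc, and the corresponding edge of $G'$ has an endpoint in $C$. So the cycle passes through $c_v$ for some $v\in V(G)\cap C$. It must leave $c_v$ along the heavy arc of the port $(a_v,c_v)$, reaching some $p_s$. Then $s\notin C$, and the cycle continues to $q_s$.

The two arcs leaving $q_s$ end at $a_v$ and at $p_{s'}$, where $s'$ is the other subdivision vertex on the same edge of $G$. Since $s'\in C$, both are sinks. This contradiction proves the claim.

In a topological order of $J$, every heavy arc is forward and every $c_v$ lies between $a_v$ and $b_v$. Only test arcs of members of $C$ can be backward. The bound follows. ∎

**Lemma 14.** *Every order of $D(G)$ has at least $2h|V(G)|+\operatorname{vc}(G')$ backward arcs.*

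*Proof.* The hubs always cost at least $2h|V(G)|$, and $h>\operatorname{vc}(G')$. So we may assume that every heavy arc is forward and that every $c_v$ lies between $a_v$ and $b_v$.

Let $C$ be the set of vertices of $G'$ whose test arcs are backward. At a vertex outside $C$, every port $(p,q)$ satisfies $p<q$. If an edge of $G'$ had both endpoints outside $C$, its ports would give $p<q<p'<q'<p$, which is impossible. So $C$ is a vertex cover, and at least $\operatorname{vc}(G')$ test arcs are backward. ∎

Lemmas 12–14 give a polynomial reduction from Problem 3.

**Theorem 15.** *FAS is NP-hard on unweighted digraphs with no $K_5$ minor.*

**Corollary 16.** *Let $H$ be a 4-connected graph. FAS on $H$-minor-free digraphs is polynomial if $H$ is planar, and NP-hard otherwise.*

*Proof.* Excluding a planar graph bounds the treewidth, and FAS is then solved by the standard dynamic program over orders of bags. A 4-connected non-planar graph has a $K_5$ minor by Wagner's theorem [22]. In that case the $H$-minor-free digraphs include all the instances of Theorem 15. ∎

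## 7 Approximation algorithms

**Algorithm 3.**

1. Compute an optimal solution $Y$ of Strong Planarization.
2. Apply the planar algorithm to every strong component of $D-Y$.
3. Return the union of all the deleted sets.

**Theorem 17.** *On the orientable surface of genus $g\ge1$, weighted DFVS has a 3.4-approximation and weighted FAS has a 2-approximation, both running in $n^{O(g^4)}$ time. More generally, a polynomial time $\alpha$-approximation for either problem on planar digraphs gives an $(\alpha+1)$-approximation within this time.*

*Proof.* Consider DFVS, and let $Y^*$ be an optimal feedback set. It is feasible for Strong Planarization, so $w(Y)\le w(Y^*)$.

By Lemma 3, the strong components of $D-Y$ are planar. They are vertex-disjoint, and $Y^*$ restricts to a feedback set in each. Hence Step 2 costs at most $\alpha\,w(Y^*)$. Every directed cycle of $D-Y$ lies in one strong component, so the output is feasible.

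For FAS, perform Step 1 on the digraph obtained by subdividing each arc once. Give each subdivision vertex the weight of its arc, and give each original vertex a weight larger than the total arc weight. Then $Y$ corresponds to a set of arcs whose weight is at most that of an optimal feedback arc set. The rest of the argument is unchanged.

Theorem 2 supplies $\alpha=2.4$ for DFVS and $\alpha=1$ for FAS. Theorem 11 gives the running time. ∎

**Corollary 18.** *On every fixed non-orientable surface, DFVS has a polynomial time 6.8-approximation and FAS has a polynomial time 4-approximation.*

*Proof.* Lift $D$ and its weights to the orientable double cover. Lifting an optimal solution shows that the optimum at most doubles. Apply Theorem 17 to the lifted digraph, or Theorem 2 if the cover is the sphere, and project the answer to $D$.

Projection does not increase the weight. A directed cycle that avoids the projected set would lift, after at most two traversals, to a closed directed walk that avoids the computed set. So the projection is a feedback set. ∎

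## 8 Conclusion and Discussion

We have shown that directed feedback sets can be approximated on every fixed surface within a constant that does not depend on the surface. On an orientable surface, all the handles can be removed for at most the cost of one optimal solution. In the other direction, the exact planar algorithm for FAS does not extend to digraphs with no $K_5$ minor unless P = NP.

The exact complexity of FAS on the torus and on the projective plane remains open. Our hardness proof does not reach any fixed surface, because the hubs at each vertex of $G$ form a separate non-planar subgraph. Our algorithm loses an additive one in the ratio because it chooses the planarizing set without regard to the cycles left for the planar step.

We also do not know whether a ratio independent of the genus can be achieved in $f(g)\,n^{O(1)}$ time, or whether the extra factor of two on non-orientable surfaces can be avoided.

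## References

[1] F. Barahona. The max-cut problem on graphs not contractible to $K_5$. *Oper. Res. Lett.* 2, 1983.

[2] F. Barahona, J. Fonlupt, A. R. Mahjoub. Compositions of graphs and polyhedra IV: acyclic spanning subgraphs. *SIAM J. Discrete Math.* 7, 1994.

[3] U. Bauer, A. Rathod, M. Zehavi. The complexity of high-dimensional cuts. arXiv:2108.10195, 2021.

[4] P. Berman, G. Yaroslavtsev. Primal-dual approximation algorithms for node-weighted network design in planar graphs. *APPROX*, 2012.

[5] E. W. Chambers, J. Erickson, A. Nayyeri. Minimum cuts and shortest homologous cycles. *SoCG*, 2009.

[6] K. Cole-McLaughlin, H. Edelsbrunner, J. Harer, V. Natarajan, V. Pascucci. Loops in Reeb graphs of 2-manifolds. *Discrete Comput. Geom.* 32, 2004.

[7] É. Colin de Verdière. Multicuts in planar and bounded-genus graphs with bounded number of terminals. *Algorithmica* 78, 2017.

[8] S. E. Dreyfus, R. A. Wagner. The Steiner problem in graphs. *Networks* 1, 1971.

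[9] D. Eppstein. Diameter and treewidth in minor-closed graph families. *Algorithmica* 27, 2000.

[10] G. Even, J. Naor, B. Schieber, M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. *Algorithmica* 20, 1998.

[11] J. Feldman, M. Ruhl. The directed Steiner network problem is tractable for a constant number of terminals. *SIAM J. Comput.* 36, 2006.

[12] A. Frank. How to make a digraph strongly connected. *Combinatorica* 1, 1981.

[13] M. X. Goemans, D. P. Williamson. Primal-dual approximation algorithms for feedback problems in planar graphs. *Combinatorica* 18, 1998.

[14] C. L. Lucchesi, D. H. Younger. A minimax theorem for directed graphs. *J. London Math. Soc.* 17, 1978.

[15] B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12, 1999.

[16] B. Mohar. Face covers and the genus problem for apex graphs. *J. Combin. Theory Ser. B* 82, 2001.

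[17] OpenAI. Constant-factor hardness of directed feedback vertex set. Preprint, github.com/openai/math, 2026.

[18] J. Petersen. Die Theorie der regulären graphs. *Acta Math.* 15, 1891.

[19] N. Robertson, P. D. Seymour. Graph minors X: obstructions to tree-decomposition. *J. Combin. Theory Ser. B* 52, 1991.

[20] P. D. Seymour. Packing directed circuits fractionally. *Combinatorica* 15, 1995.

[21] H. Sun. A constant factor approximation for directed feedback vertex set in graphs of bounded genus. arXiv:2311.01026, 2023.

[22] K. Wagner. Über eine Eigenschaft der ebenen Komplexe. *Math. Ann.* 114, 1937.
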